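\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\dxs}{d_{\chi^2}}
\newcommand{\dhe}{d_{\mathrm{H}}}
\newcommand{\GH}{G_{\mathrm{H}}}
\newcommand{\GT}{G_{\mathrm{T}}}
\newcommand{\hGH}{\widehat G_{\mathrm{H}}}
\newcommand{\hGT}{\widehat G_{\mathrm{T}}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{How Many Samples Does a Tolerant Tester Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples does it take to decide whether two distributions on $n$ symbols are $\tau$-close in one distance or $\ve$-far in another?
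Daskalakis, Kamath, and Wright identified the pairs of distances for which the answer is $\Theta(n/\log n)$ at constant accuracy, and asked how it depends on the accuracy.
Canonne, Jain, Kamath, and Li answered this up to a factor of $\log n$ when both distances are total variation. They left two questions:
\begin{itemize}
\item What is the correct logarithmic factor?
\item What happens for Hellinger distance, KL divergence, and $\chi^2$-divergence?
\end{itemize}
We answer both. For identity and equivalence testing, we determine the sample complexity up to constant factors for all $n$, $\tau$, and $\ve\le 1/2$, provided the two cases are separated by some fixed ratio.
When both distances are total variation, or both are Hellinger, we need no separation assumption.
Neither of the earlier bounds for total variation is tight in general, and some of the answers have an unexpected form.
For example, identity testing of $\dkl\le\ve^2/4$ against $\dtv\ge\ve$ takes
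$\Theta\big(\sqrt n/\ve^2+n/\log n+n/\log^3(e+n\ve^4)\big)$ samples.
\end{abstract}

\section{Introduction}

A statistical model is rarely exact, so a useful goodness-of-fit test should forgive small errors and still detect large ones.
Forgiveness can be expensive. Testing exact equality to a known distribution on $n$ symbols takes about $\sqrt n$ samples, while forgiving a constant error in total variation takes about $n/\log n$.
This paper computes the cost in between. We study the following two problems.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\emph{Identity Testing}: The distribution $q$ on $[n]$ is known, and we draw samples from an unknown $p$. With probability at least $2/3$, accept if $d_1(p,q)\le\tau$ and reject if $d_2(p,q)\ge\ve$.
\end{minipage}}

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\emph{Equivalence Testing}: The goal is the same, but $q$ is also unknown, and we draw samples from both distributions.
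\end{minipage}}

\medskip
Daskalakis, Kamath, and Wright~\cite{DKW18} classified these problems by the choice of distances.
No tester exists if $d_2$ is the KL or $\chi^2$-divergence.
Identity testing with $d_1=\dxs$ and $\tau\le\ve^2/2$ costs $\Theta(\sqrt n/\ve^2)$, the same as with no tolerance. Tolerance in $\ell_2$ is likewise free.
This leaves fourteen problems:
\begin{equation}\label{eq:problems}
d_1\in\{\dxs,\dkl,\dhe^2,\dtv\},\qquad d_2\in\{\dtv,\dhe\},\qquad\text{excluding identity testing with } d_1=\dxs.
\end{equation}
For these they proved $\Theta(n/\log n)$ bounds at constant $\tau$ and $\ve$, and posed the precise dependence on the accuracy as an open problem~\cite[Section 1.1.2]{DKW18}.

The strongest later result that we know of is due to Canonne, Jain, Kamath, and Li~\cite{CJKL22}, and concerns $d_1=d_2=\dtv$.
Write $\rho=\tau/\ve^2$, and let $m_0$ be the complexity without tolerance.
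For $\tau$ at most a small constant times $\ve$, they place the complexity between
\begin{equation}\label{eq:cjkl}
\Omega\Big(m_0+\frac{n(\rho+\rho^2)}{\log n}\Big)\qquad\text{and}\qquad O\big(m_0+n(\rho+\rho^2)\big).
\end{equation}
They leave open both the logarithmic gap and the other distances.
\emph{We give matching upper and lower bounds for all fourteen problems.}

\subsection{Results}

Call a problem \emph{$\gamma$-separated} if $d_1(p,q)\le\tau$ implies $d_2(p,q)\le(1-\gamma)\ve$ for all $p,q$ on $[n]$.
Our bounds involve two quantities. The first is the known complexity for $\tau=0$:
\[
m_0=\begin{cases}
\sqrt n/\ve^2&\text{identity testing},\\
\max\{\sqrt n/\ve^2,\ n^{2/3}/\ve^{4/3}\}&\text{equivalence testing, } d_2=\dtv,\\
\min\{n^{3/4}/\ve^2,\ n^{2/3}/\ve^{8/3}\}&\text{equivalence testing, } d_2=\dhe.
\end{cases}
\]
The second, $M$, is the cost of tolerance before any logarithmic saving. With $\rho=\tau/\ve^2$, let
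\[
\mu=\begin{cases}\rho/\log(e+1/\rho)&\text{identity testing, } d_1=\dkl,\\ \rho+\rho^2&\text{otherwise},\end{cases}
\qquad
M=\begin{cases}n\mu&d_2=\dtv,\\ n\mu/\ve^2&d_2=\dhe,\end{cases}
\]
where $\mu=0$ if $\tau=0$. Finally, write $\ell(A)=\log(e+A/m_0)$.

\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1)$, and let $n\ge2$, $\tau\ge0$, and $0<\ve\le1/2$. Every $\gamma$-separated problem in~\eqref{eq:problems} has sample complexity
\begin{equation}\label{eq:rate1}
\Theta\Big(m_0+\frac{M}{\ell(M)}\Big),
\end{equation}
except for identity testing with $d_2=\dtv$, which has sample complexity
\begin{equation}\label{eq:rate2}
\Theta\Big(m_0+\frac{M}{\ell(M)+\log(1/\ve)}+\min\Big\{\frac{M}{\ell(M)},\ \frac{M^2/n}{\ell(M^2/n)^3}\Big\}\Big).
\end{equation}
The implied constants depend only on $\gamma$.
\end{theorem}

When the two distances agree, we also handle an arbitrarily small gap.

\begin{theorem}\label{thm:gap}
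Let $d\in\{\dtv,\dhe\}$, $n\ge2$, and $\ve_2/2\le\ve_1<\ve_2\le1/2$. For both identity and equivalence testing, distinguishing $d(p,q)\le\ve_1$ from $d(p,q)\ge\ve_2$ has sample complexity
\[
\Theta\Big(\frac{n}{(\ve_2-\ve_1)^2\log n}\Big).
\]
\end{theorem}

For these two metrics, the theorems together cover every $0\le\ve_1<\ve_2\le1/2$ with absolute constants.
Tables~\ref{tab:id} and~\ref{tab:eq} specialize Theorem~\ref{thm:main} to the cells marked $n/\log n$ in~\cite{DKW18}.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|}\hline
&$\dtv\ge\ve$&$\dhe\ge\ve/\sqrt2$\\\hline
$\dkl\le\ve^2/4$, or $\dhe^2\le\ve^2/8$&$\frac{\sqrt n}{\ve^2}+\frac n{\log n}+\frac{n}{\log^3(e+n\ve^4)}$&$\frac n{\ve^2\log n}$\\\hline
$\dtv\le\ve/2$ (left), $\dtv\le\ve^2/4$ (right)&$\frac n{\ve^2\log n}$&$\frac n{\ve^2\log n}$\\\hline
\end{tabular}
\caption{Identity testing. Each entry is tight up to constants for all $n\ge2$ and $\ve\le1/2$.}\label{tab:id}
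\bigskip
\begin{tabular}{|c|c|c|}\hline
&$\dtv\ge\ve$&$\dhe\ge\ve/\sqrt2$\\\hline
$\dxs\le\ve^2/4$, $\dkl\le\ve^2/4$, or $\dhe^2\le\ve^2/8$&$\frac{\sqrt n}{\ve^2}+\frac{n}{\log(e+n\ve^4)}$&$\frac n{\ve^2\log n}$\\\hline
$\dtv\le\ve/2$ (left), $\dtv\le\ve^2/4$ (right)&$\frac n{\ve^2\log n}$&$\frac n{\ve^2\log n}$\\\hline
\end{tabular}
\caption{Equivalence testing. In both tables the bottom-left entry was known, at least for $\ve\ge n^{-O(1)}$~\cite{JHW18,CJKL22}.}\label{tab:eq}
\end{table}

We point out four consequences.
\begin{enumerate}
\item Both bounds in~\eqref{eq:cjkl} can be loose at once. For constant $\ve$, identity testing in total variation costs $\Theta(\sqrt n+n\tau/\log(e+\tau\sqrt n))$. At $\tau=e^{\sqrt{\log n}}/\sqrt n$, this is $\Theta(n\tau/\sqrt{\log n})$.
\item The bottom-right cells scale as $\ve^{-2}$, where~\cite{DKW18} conjectured $\ve^{-4}$. Learning the distributions already gives $O(n/\ve^2)$. The new point is that the saving of $\log n$ persists for every $\ve$.
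\item In the top-left cells, tolerance is free once $\ve\lesssim n^{-1/4}$. Just above that threshold, knowing $q$ turns a logarithmic saving into its cube.
\item KL tolerance can be cheaper than Hellinger tolerance when $q$ is known, since $\mu$ is smaller by a factor of order $\log(e+1/\rho)$. When $q$ is unknown they cost the same.
\end{enumerate}

Our testers smooth the distance in the variables $\sqrt{p_i}$ and $\sqrt{q_i}$, using an entire function that approximates $|t|$.
The smoothed distance has an exactly unbiased estimator, so there is no need to split the samples or to sort symbols into light and heavy.
A parameter $L$ controls the smoothing. The tolerance term becomes $M/L$, while the variance at a symbol with expected count $x$ grows by a factor $\exp(O(\min\{L,(L^2x)^{1/3}\}))$.
The logarithms in~\eqref{eq:rate1} and~\eqref{eq:rate2} come from taking the largest affordable $L$, and the cube comes from the exponent $1/3$.
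Our lower bounds use a single pair of moment-matching priors, placed on intervals of two different lengths.

\subsubsection{Comments on the Scope}
All our results concern sample complexity at constant error probability; we do not analyze running time.
For two different distances, we do not determine how the constants in Theorem~\ref{thm:main} behave as $\gamma\to0$.

\subsection{Related Work}
The values of $m_0$ are due to~\cite{Pan08,VV17,CDVV14,DK16,DKW18}, and $\chi^2$-tolerance was introduced in~\cite{ADK15}.
Valiant and Valiant~\cite{VV11a,VV11b} discovered the $n/\log n$ threshold.
Jiao, Han, and Weissman~\cite{JHW18} found the minimax rate for estimating total variation when the sample size is polynomial in $n$; Theorem~\ref{thm:est} below has no such restriction.
The 2016 version of~\cite{HJW16} treats additive estimation of $\dhe^2$. That route cannot give our Hellinger bounds, because estimating $\dhe^2$ to within $\ve^2$ takes $\Omega(\ve^{-4})$ samples even for $n=2$.
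Kania, Manole, Wasserman, and Balakrishnan~\cite{KMWB25} prove analogues of~\eqref{eq:cjkl} in Gaussian models, also up to logarithmic factors.

Several of our tools are borrowed.
Pairing approximation with moment matching is the method of~\cite{LNS99,CL11,JVHW15,WY16}. It was adapted to $\tau\ll\ve$ in~\cite{CJKL22}, and Lemma~\ref{lem:priors} plays the role of their construction.
The factorization of $|x-y|$ through square roots is used in~\cite{JHW18}.
Unbiased estimation of entire functions is used in the Gaussian shift model in~\cite{ZL19}, following Kolmogorov.
Mixing with the uniform distribution comes from~\cite{Gol16,DKW18}, and splitting symbols comes from~\cite{DK16}.
Hiding a perturbation among heavy symbols comes from~\cite{Val11,CDVV14,DK16}, and blending $p$ into $q$ to control $\dxs$ comes from~\cite{DKW18}.

\subsection{Organization}
Section~\ref{sec:prelim} restates the rates as a single quantity $m^*$ and gives a reduction.
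Sections~\ref{sec:id} and~\ref{sec:eq} give the identity and equivalence testers, Section~\ref{sec:est} gives the distance estimators, and Section~\ref{sec:lb} gives the lower bounds.
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:rate} and Theorems~\ref{thm:id}, \ref{thm:eq}, and~\ref{thm:lb}.
Theorem~\ref{thm:gap} follows from Theorems~\ref{thm:est} and~\ref{thm:lbgap}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $\lesssim$, $\gtrsim$, $\asymp$ hide constants depending at most on $\gamma$.
Let $\kl(x,y)=x\log(x/y)-x+y$, and recall that $\kl(x,y)\ge(\sqrt x-\sqrt y)^2$. The distances are
\begin{align*}
\dtv(p,q)&=\tfrac12\sum_i|p_i-q_i|,&\dhe^2(p,q)&=\tfrac12\sum_i(\sqrt{p_i}-\sqrt{q_i})^2,\\
\dkl(p,q)&=\sum_i\kl(p_i,q_i),&\dxs(p,q)&=\sum_i(p_i-q_i)^2/q_i.
\end{align*}
All four are jointly convex, and by~\cite[Proposition 1]{DKW18},
\[
\dhe^2\le\dtv\le\sqrt2\,\dhe\le\sqrt{\dkl}\le\sqrt{\dxs}.
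\]

We use two operations that can be simulated on samples.
\emph{Mixing} with weight $b$ replaces $p_i$ by $(1-b)p_i+b/n$, and likewise for $q$.
It increases none of the distances, multiplies $\dtv$ by $1-b$, and lowers $\dhe$ by at most $2\sqrt b$~\cite[Proposition 4]{DKW18}.
When $q$ is known, \emph{splitting} divides symbol $i$ evenly into $\max\{1,\lceil nq_i\rceil\}$ copies.
It preserves all four distances and yields at most $2n$ symbols. Each copy of $i$ has $q$-mass between $\min\{q_i,1/(2n)\}$ and $1/n$.

\begin{proposition}\label{prop:rho}
In a $\gamma$-separated problem, $\tau\le(1-\gamma)\ve$ if $d_1=d_2=\dtv$, and $\rho\le4$ otherwise. Every such problem needs $\Omega(1/\ve^2)$ samples.
\end{proposition}
\begin{proof}
The first claim is immediate. The pair $p=(\frac12+\ve,\frac12-\ve)$, $q=(\frac12,\frac12)$ has $\dtv=\ve$ and $\dxs=4\ve^2$.
The pair $p=(1,0)$, $q=(1-2\ve^2,2\ve^2)$ has $\dhe\ge\ve$, $\dtv=2\ve^2$, and $\dxs\le4\ve^2$.
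A far pair cannot be close, so $\rho\le4$ in the other cases.
Both pairs have $\dhe^2\le2\ve^2$, so telling $p$ from $q$ takes $\Omega(1/\ve^2)$ samples.
\end{proof}

The proofs use an implicit form of the rates. For $m\ge m_0$, put $R=m/m_0$, $k=1+\log R$, and
\[
\Lambda(m)=\begin{cases}k+\min\big\{\log(1/\ve),\ \sqrt{k^3n/m}\big\}&\text{identity testing, } d_2=\dtv,\\ k&\text{otherwise}.\end{cases}
\]
Let $m^*$ be the least real $m\ge m_0$ with $m\Lambda(m)\ge M$. Since $k$ increases with $m$,
\begin{equation}\label{eq:scale}
(tm)\,\Lambda(tm)\ge\sqrt t\cdot m\Lambda(m)\qquad\text{for } t\ge1.
\end{equation}

\begin{proposition}\label{prop:rate}
The quantity $m^*$ has the order stated in Theorem~\ref{thm:main}.
\end{proposition}
This calculation, and the one for the tables, are in Appendix~\ref{app:rate}.

For the upper bounds we sort the problems into three types. Let $\ve_0=\ve_0(\gamma)$ be a small constant.
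\begin{itemize}
\item \emph{Type H}: $d_2=\dhe$, or $\rho\le1/4$, or both $d_1\ne\dtv$ and $\ve\le\ve_0$.
\item \emph{Type T}: $d_1=d_2=\dtv$ and $\rho>1/4$.
\item \emph{Type E}: all others. Here $d_2=\dtv$, $\rho>1/4$, and $\ve>\ve_0$.
\end{itemize}
Type E is handled by estimation in Section~\ref{sec:est}. Type H reduces to a gap in Hellinger distance.

\begin{proposition}\label{prop:reduce}
In a problem of type H, we can simulate samples from distributions $p',q'$ on $[n]$, with $q'$ known whenever $q$ is, such that the following hold for some $h\asymp\ve$ and $\gamma'\gtrsim1$.
\begin{itemize}
\item In the close case, $\dhe(p',q')\le(1-\gamma')h$ and $\dhe^2(p',q')\le d_1(p',q')\le\tau$.
\item In the far case, $\dhe(p',q')\ge h$.
\item Every $q_i'$ is at least $b/n$, where $b\le1/2$. Here $b\asymp1$ if $d_2=\dtv$, and $b\asymp\ve^2$ if $d_2=\dhe$.
\end{itemize}
\end{proposition}
\begin{proof}
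If $d_2=\dhe$, mix with weight $b=(\gamma\ve/4)^2$, and take $h=(1-\gamma/2)\ve$ and $\gamma'=\gamma/2$.

Let $d_2=\dtv$, and write $p^s=sp+(1-s)q$, so that $\dtv(p^s,q)=s\,\dtv(p,q)$.
It suffices to find constants $s,g\in(0,1]$ such that, in the close case,
\begin{equation}\label{eq:shrink}
\dhe^2(p^s,q)\le(1-g)(s\ve)^2/2.
\end{equation}
We then mix $p^s$ and $q$ with weight $b=g/4$, and take $h=(1-b)s\ve/\sqrt2$ and $\gamma'=g/4$. By convexity, neither step increases $d_1$.

If $\rho\le1/4$, then~\eqref{eq:shrink} holds with $s=1$ and $g=1/2$.
Otherwise $\ve\le\ve_0$ and $d_1$ is $\dhe^2$, $\dkl$, or $\dxs$. Let $\kappa$ be $\frac12$, $2$, or $4$, respectively.
The pair $(\frac12+t,\frac12-t)$, $(\frac12,\frac12)$ has $\dtv=t$ and $d_1=(\kappa+O(t^2))t^2$.
Letting $t$ decrease to $(1-\gamma)\ve$, separation gives $\tau\le(1-\gamma)\kappa\ve^2$ when $\ve_0$ is small.
So~\eqref{eq:shrink} holds with $g=\gamma^2$ once we show
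\[
\dhe^2(p^s,q)\le(1+\gamma)\frac{s^2}{2\kappa}\,d_1(p,q).
\]
For $\dhe^2$, take $s=1$.
For $\dxs$, take $s=\gamma/(1+\gamma)$ and use $(\sqrt{p^s_i}+\sqrt{q_i})^2\ge4(1-s)q_i$.
For $\dkl$, take $s=2/3$ and use $\frac92\big(\sqrt{(2t+1)/3}-1\big)^2\le\kl(t,1)$.
To verify this inequality, note that both sides and their derivatives vanish at $t=1$, and that the second derivatives satisfy $((2t+1)/3)^{-3/2}\le1/t$ by AM-GM.
\end{proof}

Our testers draw $\Poi(m)$ samples from each unknown distribution, which changes the complexity by only a constant factor.
The counts $X_i\sim\Poi(x_i)$ and $Y_i\sim\Poi(y_i)$ are then independent, where $x_i=mp_i$ and $y_i=mq_i$.

\section{Upper Bounds for Identity Testing}\label{sec:id}

\begin{theorem}\label{thm:id}
Every identity testing problem in Theorem~\ref{thm:main} can be solved with $O(m^*)$ samples.
\end{theorem}

Sections~\ref{sec:stats} and~\ref{sec:params} set up the statistics used in all our upper bounds. Sections~\ref{sec:idH} and~\ref{sec:idT} treat types H and T.

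\subsection{Two Smoothed Distances}\label{sec:stats}

Fix a real number $L\ge1$. We begin with an approximation to $|t|$.

\begin{lemma}\label{lem:phi}
There are an absolute constant $C_0$ and an even entire function $\phi$, real and convex on $\mathbb R$, such that with $\alpha=C_0/\sqrt L$, for all $t\ge0$ and $z\in\mathbb C$,
\[
0\le\phi'(t)\le1,\qquad t-\alpha\le\frac{t^2}{t+\alpha}\le\phi(t)\le t,\qquad
|\phi'(z)|\lesssim\min\{1,\sqrt L|z|\}\,e^{\sqrt L|\mathrm{Im}\,z|}.
\]
\end{lemma}
\begin{proof}
By the rescaling $\phi(\sqrt Lz)/\sqrt L$, we may assume $L=1$.
Let $\phi(0)=\phi'(0)=0$, and let $\phi''(z)$ be the multiple of $(\sin(z/4)/z)^4$ whose integral over $[0,\infty)$ is $1$.
Then $0\le1-\phi'(t)\le\min\{1,O(t^{-3})\}$, so $0\le t-\phi(t)\lesssim\min\{t,1\}$. Also $\phi(t)\gtrsim\min\{t^2,t\}$.
Dividing gives $t/\phi(t)-1\le C_0/t$, which is the lower bound on $\phi$.

Since $|\sin z/z|\le e^{|\mathrm{Im}\,z|}$, we have $|\phi''(z)|\lesssim e^{|\mathrm{Im}\,z|}$.
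Integrating along the segment to $z$, starting either from $\mathrm{Re}\,z$ or from $0$, gives the last bound.
\end{proof}

Writing $u=\sqrt x$ and $v=\sqrt y$, define
\[
\GH(x,y)=(\phi(u)-\phi(v))^2,\qquad \GT(x,y)=\phi(u-v)\,\phi(u+v).
\]
These approximate $(\sqrt x-\sqrt y)^2$ and $|x-y|$.
Both are even in each of $u$ and $v$, so they are entire functions of $(x,y)$, and they grow at most exponentially.
Let $\omega(x)=\min\{1,Lx\}$.

\begin{lemma}\label{lem:means}
For $x,y\ge0$, the following hold.
\begin{enumerate}
\item[(a)] $\big(\frac v{v+\alpha}\big)^2(u-v)^2\le\GH(x,y)\le(u-v)^2$.
\item[(b)] $\GH(x,y)\lesssim\omega(y)(x-y)^2/y$ if $y>0$.
\item[(c)] If $x\ge4y$, then $\GH(x,y)\gtrsim x\omega(x)$ and $\GT(x,y)\gtrsim x\omega(x)$.
\item[(d)] Let $p,q$ have at most $2n$ symbols, $d=\dtv(p,q)$, and $\eta=3\alpha\sqrt{n/m}+\alpha^2n/m$. Then
\[
\frac{d^2}{d+\eta}\le\frac1{2m}\sum_i\GT(mp_i,mq_i)\le d.
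\]
\end{enumerate}
\end{lemma}
\begin{proof}
By convexity, the slope of the chord of $\phi$ between $u$ and $v$ lies in $[\phi(v)/v,1]$, which gives (a).
The slope is also $\lesssim\min\{1,\sqrt L(u+v)\}\le\sqrt{\omega(y)}\,(u+v)/v$, which gives (b).
In (c), both functions are at least $\phi(u/2)^2\gtrsim x\omega(x)$.
For (d), Lemma~\ref{lem:phi} gives
\[
\frac{(x-y)^2}{|x-y|+2\alpha(u+v)+\alpha^2}\le\GT(x,y)\le|x-y|.
\]
The denominators sum to at most $2m(d+\eta)$, and Cauchy-Schwarz finishes the proof.
\end{proof}

For an entire function $G(x,y)=\sum c_{jl}x^jy^l$, define $\widehat G(X,Y)=\sum c_{jl}(X)_j(Y)_l$, where $(X)_j=X(X-1)\cdots(X-j+1)$.
This is a finite sum at nonnegative integers.
When $y$ is known, we use $y^l$ in place of $(Y)_l$.
The next lemma is a form of the classical expansion in Charlier polynomials.

\begin{lemma}\label{lem:unbiased}
Let $G$ have real coefficients and at most exponential growth, and let $X\sim\Poi(x)$ and $Y\sim\Poi(y)$ be independent. Then $\E[\widehat G]=G(x,y)$ and
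\[
\Var[\widehat G]=\E\,\big|G(x+\sqrt x\,\zeta,\ y+\sqrt y\,\xi)-G(x,y)\big|^2.
\]
Here $\zeta,\xi$ are independent complex Gaussians with density $e^{-|z|^2}/\pi$. When $y$ is known, the same holds with $\xi=0$.
\end{lemma}
\begin{proof}
Let $\tilde x=x+\sqrt x\zeta$. Since $\E[\zeta^i\bar\zeta^{i'}]$ is $i!$ if $i=i'$ and $0$ otherwise,
\[
\E[(X)_j]=x^j=\E[\tilde x^j],\qquad
\E[(X)_j(X)_{j'}]=\sum_i\binom ji\binom{j'}i\,i!\,x^{j+j'-i}=\E\big[\tilde x^j\,\overline{\tilde x}^{\,j'}\big].
\]
The same holds for $Y$, and summing against the coefficients proves the lemma.
The sums converge absolutely. Indeed, by Cauchy's estimates $\sum|c_{jl}|s^jt^l$ grows at most exponentially in $s+t$, and $X,Y,|\zeta|,|\xi|$ have all exponential moments.
\end{proof}

For a large absolute constant $C_1$, let
\[
I(x)=\exp\big(C_1+C_1\min\{L,(L^2x)^{1/3}\}\big),\qquad J=L\exp(C_1+C_1L).
\]
Note that $L\,I(x)\le J$ for all $x$.

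\begin{lemma}\label{lem:vars}
When $y$ is known,
\[
\Var[\hGH]\le I(x)\big(\GH(x,y)+\omega(x)^2\big),\qquad\Var[\hGT]\le I(x)(x+y).
\]
When $y$ is unknown,
\[
\Var[\hGH]\le J\big(\GH(x,y)+\min\{1,x+y\}\big),\qquad\Var[\hGT]\le J(x+y).
\]
\end{lemma}
\begin{proof}
Let $\tilde u,\tilde v$ be square roots of $x+u\zeta$ and $y+v\xi$ with nonnegative real part. Put $a=|\tilde u-u|$ and $a'=|\tilde v-v|$.
We have $a|\tilde u+u|=u|\zeta|$ and $|\tilde u+u|\ge\max\{u,a\}$, so
\begin{equation}\label{eq:a}
a\le|\zeta|\qquad\text{and}\qquad a^2\le u|\zeta|.
\end{equation}
Young's inequality, applied to each of these, gives $4\sqrt La\le\frac12|\zeta|^2+O(\min\{L,(L^2x)^{1/3}\})$.
Since $|\zeta|^2$ is a standard exponential variable,
\begin{equation}\label{eq:mgf}
\E\big[(1+|\zeta|)^4e^{4\sqrt La}\big]\lesssim\exp\big(O(\min\{L,(L^2x)^{1/3}\})\big).
\end{equation}
The same bounds hold for $a'$, and $a'=0$ when $y$ is known.

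By Lemma~\ref{lem:phi} and~\eqref{eq:a},
\[
|\phi(\tilde u)-\phi(u)|\lesssim a\min\{1,\sqrt L(u+a)\}e^{\sqrt La}\lesssim\sqrt{\omega(x)}\,|\zeta|e^{\sqrt La}.
\]
Let $F=(\phi(\tilde u)-\phi(u))-(\phi(\tilde v)-\phi(v))$. Moving from $(u,v)$ to $(\tilde u,\tilde v)$ changes $\GH$ by at most $2\sqrt{\GH}|F|+|F|^2$.
Lemma~\ref{lem:unbiased} thus gives $\Var[\hGH]\le8\GH\,\E|F|^2+2\E|F|^4$.
Both bounds for $\hGH$ now follow from~\eqref{eq:mgf}, using $\omega\le1$ and $\omega(x)^2\le L\min\{1,x\}$.

For $\GT$, let $g=a+a'$. Each factor $\phi(u\pm v)$ is at most $u+v$ and changes by $O(ge^{\sqrt Lg})$.
By~\eqref{eq:a}, the product changes by at most a constant times
\[
\big(g(u+v)+g^2\big)e^{2\sqrt Lg}\lesssim(u+v)(|\zeta|+|\xi|)e^{2\sqrt Lg}.
\]
Square this and apply~\eqref{eq:mgf}.
\end{proof}

\subsection{Choice of Parameters}\label{sec:params}

In this section and in Section~\ref{sec:eq}, we take
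\[
m=Bm^*,\qquad L=\max\{1,c\Lambda(m)\}.
\]
We first fix a small absolute constant $c$, and then take $B$ large.
Implied constants do not depend on $B$, and $o(1)$ denotes a quantity that tends to $0$ as $B\to\infty$, uniformly in $n,\tau,\ve,p,q$.
By~\eqref{eq:scale},
\begin{equation}\label{eq:small}
1/R=o(1)\qquad\text{and}\qquad M/(mL)=o(1).
\end{equation}

\begin{lemma}\label{lem:budget}
We have $I(4m/n)\lesssim\sqrt R$ and $J\lesssim\sqrt{R/\ve}$.
Moreover $J\lesssim\sqrt R$, except possibly for identity testing with $d_2=\dtv$ and $\sqrt n\ve^2\ge1$.
\end{lemma}
\begin{proof}
For small $c$ we have $J\lesssim e^{\Lambda/4}$, and always $\Lambda\le k+\log(1/\ve)$.
Outside the exceptional case, either $\Lambda=k$, or $n/m=\sqrt n\ve^2/R<1/R$ and so $\Lambda\le k+O(1)$.
This proves the claims about $J$.

If $L=1$ or $\Lambda\le2k$, then $I(4m/n)\le J\lesssim\sqrt R$.
Otherwise $L=c\Lambda\le2c\sqrt{k^3n/m}$, so $(4L^2m/n)^{1/3}\le(16c^2)^{1/3}k$. This suffices for small $c$.
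\end{proof}

Each tester compares a statistic $Z$ to a threshold. By Chebyshev's inequality, it succeeds for large $B$ if we exhibit a number $S>0$ such that
\begin{equation}\label{eq:test}
\begin{gathered}
0\le\E[Z]\le(1-\Omega(1))S\ \text{ in the close case},\qquad\E[Z]\ge S\ \text{ in the far case},\\
\Var[Z]=o\big(S^2+S\,\E[Z]\big)\ \text{ in both cases}.
\end{gathered}
\end{equation}

\subsection{Identity Testing with the Hellinger Statistic}\label{sec:idH}

Consider a problem of type H. Apply Proposition~\ref{prop:reduce} and then split, and call the resulting distributions $p$ and $q$. Now $bm/n\le y_i\le m/n$ for all $i$. Let
\[
w_i=\Big(1+\frac\alpha{\sqrt{y_i}}\Big)^2,\qquad W=\Big(1+\alpha\sqrt{\frac n{bm}}\Big)^2,\qquad
Z=\sum_iw_i\,\hGH(X_i,y_i),\qquad S=2mh^2.
\]
Note that $w_i\asymp1/\omega(y_i)$ and $w_i\le W\lesssim1+n/(bm)$. Since $n\mu/b\asymp M$, equation~\eqref{eq:small} gives
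\begin{equation}\label{eq:W}
\mu(\sqrt W-1)^2=o(1).
\end{equation}

\begin{lemma}\label{lem:idmean}
The conditions on $\E[Z]$ in~\eqref{eq:test} hold.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:means}(a),
\begin{equation}\label{eq:sandwich}
2m\,\dhe^2(p,q)\le\E[Z]\le2mW\dhe^2(p,q).
\end{equation}
This settles the far case, and the close case when $\tau=0$. In the close case it also gives
\[
\sqrt{\E[Z]/2m}\le(1-\gamma')h+(\sqrt W-1)\ve\sqrt\rho.
\]
If $\mu\gtrsim\rho$, the last term is $o(h)$ by~\eqref{eq:W}, and we are done.

The remaining case is $d_1=\dkl$, with $\rho$ below a small constant of our choosing. Let $t=\rho^{-1/2}\ge e^2$.
If $x_i\le ty_i$, then Lemma~\ref{lem:means}(b) gives
\[
w_i\GH(x_i,y_i)\lesssim(x_i-y_i)^2/y_i\le4t(\sqrt{x_i}-\sqrt{y_i})^2\le4t\,\kl(x_i,y_i).
\]
If $x_i>ty_i$, then $w_i\GH(x_i,y_i)\le Wx_i\le2W\kl(x_i,y_i)/\log t$.
Since $\sum_i\kl(x_i,y_i)\le m\tau$, equation~\eqref{eq:W} yields
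\[
\E[Z]\lesssim m\ve^2\rho\Big(t+\frac W{\log t}\Big)\lesssim S(\sqrt\rho+\mu W)\lesssim S(\sqrt\rho+o(1)).
\]
Hence $\E[Z]\le S/2$ when $\rho$ is small and $B$ is large.
\end{proof}

\begin{lemma}
The condition on $\Var[Z]$ in~\eqref{eq:test} holds.
\end{lemma}
\begin{proof}
If $x_i\le4y_i$, then $w_i\omega(x_i)\lesssim1$ and $I(x_i)\le I(4m/n)$.
Otherwise $\omega(x_i)^2\le Lx_i\omega(x_i)\lesssim L\,\GH(x_i,y_i)$, by Lemma~\ref{lem:means}(c). So Lemma~\ref{lem:vars} gives
\[
\Var[Z]\lesssim n\,I(4m/n)+JW\,\E[Z].
\]
We have $S\asymp R\sqrt n$, so the first term is $o(S^2)$ by Lemma~\ref{lem:budget}. For the second,
\[
S/W\gtrsim\min\{R\sqrt n,\ bR^2/\ve^2\}.
\]
This is always $\gtrsim R$, and in the exceptional case of Lemma~\ref{lem:budget} it is $\gtrsim R/\ve^2$. In either case $JW=o(S)$.
\end{proof}

\subsection{Identity Testing with the Total Variation Statistic}\label{sec:idT}

Consider a problem of type T. Split the symbols, so that $y_i\le m/n$. With $\eta$ as in Lemma~\ref{lem:means}(d), let
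\[
Z=\sum_i\hGT(X_i,y_i),\qquad S=\frac{2m\ve^2}{\ve+\eta}.
\]
Since $M=n(\rho+\rho^2)$ and $\rho>1/4$, equation~\eqref{eq:small} gives $n/(mL)=o(1)$. Hence $\eta\lesssim\sqrt{n/(mL)}$ and $\rho\eta=o(1)$.
By Lemma~\ref{lem:means}(d), $\E[Z]\ge S$ in the far case, and in the close case
\[
\E[Z]/S\le\tau/\ve+\rho\eta\le1-\gamma+o(1).
\]
Using $\eta\lesssim\sqrt{n/m}$ and $m\ge R\sqrt n/\ve^2$, we also have
\begin{equation}\label{eq:signal}
S^2/m\gtrsim\min\{m\ve^2,\ m^2\ve^4/n\}\ge R.
\end{equation}
As $S\le2m\ve$, this implies $S\gtrsim R/\ve$.

If $x_i>4m/n$, then $x_i\ge4y_i$ and $Lx_i\ge1$, so $x_i+y_i\lesssim\GT(x_i,y_i)$ by Lemma~\ref{lem:means}(c).
Lemmas~\ref{lem:vars} and~\ref{lem:budget} therefore give
\[
\Var[Z]\lesssim m\,I(4m/n)+J\,\E[Z]\lesssim m\sqrt R+\sqrt{R/\ve}\;\E[Z]=o(S^2+S\,\E[Z]).
\]
Together with the treatment of type E in Section~\ref{sec:est}, this proves Theorem~\ref{thm:id}.

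\section{Upper Bounds for Equivalence Testing}\label{sec:eq}

\begin{theorem}\label{thm:eq}
Every equivalence testing problem in Theorem~\ref{thm:main} can be solved with $O(m^*)$ samples.
\end{theorem}
\begin{proof}
Here $J\lesssim\sqrt R$ by Lemma~\ref{lem:budget}, and $m_0\ge\sqrt n/\ve^2$. Type E is again left to Section~\ref{sec:est}.

For type T, take $Z=\sum_i\hGT(X_i,Y_i)$, with $S$ as in Section~\ref{sec:idT}.
The bounds on the mean and~\eqref{eq:signal} hold by the same arguments. Lemma~\ref{lem:vars} gives $\Var[Z]\lesssim m\sqrt R=o(S^2)$.

For type H, apply Proposition~\ref{prop:reduce} and take $Z=W\sum_i\hGH(X_i,Y_i)$, with $W$ and $S$ as in Section~\ref{sec:idH}.
Equations~\eqref{eq:W} and~\eqref{eq:sandwich} still hold, and $\mu\ge\rho$, so the first paragraph of the proof of Lemma~\ref{lem:idmean} applies.
By Lemma~\ref{lem:vars},
\[
\Var[Z]\lesssim\sqrt R\,\big(W\,\E[Z]+W^2\min\{m,n\}\big).
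\]
It therefore suffices to prove $(S/W)^2\gtrsim R^2\min\{m,n\}$. We have
\[
(S/W)^2\gtrsim\min\{m^2\ve^4,\ b^2m^4\ve^4/n^2\},
\]
and the first term is at least $R^2n$.
If $d_2=\dtv$, then $b\asymp1$. The second term is then at least a constant times the first when $m>n$, and it is $\gtrsim R^3m$ when $m\le n$.
If $d_2=\dhe$, then $b\asymp\ve^2$, and the second term divided by $\min\{m,n\}$ has order
\[
\max\{m^4\ve^8/n^3,\ m^3\ve^8/n^2\}\ge R^3.\qedhere
\]
\end{proof}

\section{Upper Bounds Based on Estimation}\label{sec:est}

\begin{theorem}\label{thm:est}
For all $n\ge2$ and $0<\Delta\le1$, each of $\dtv(p,q)$ and $\dhe(p,q)$ can be estimated to within $\Delta$, with probability $2/3$, from $O(n/(\Delta^2\log n))$ samples of $p$ and $q$.
\end{theorem}
\begin{proof}
Take $L=\max\{1,c\log n\}$, with $c$ small enough that $J\lesssim n^{1/4}$. Take $m=Bn/(\Delta^2L)$ for a large constant $B$.

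For total variation, output $\frac1{2m}\sum_i\hGT(X_i,Y_i)$.
Its bias is at most $\eta\lesssim\Delta/\sqrt B$ by Lemma~\ref{lem:means}(d), and its variance is $\lesssim n^{1/4}/m\lesssim\Delta^2/B$.

For Hellinger distance, let $Z=\sum_i\hGH(X_i,Y_i)$ and $Z_+=\max\{Z,0\}$, and output $\sqrt{Z_+/2m}$. Write $z=\E[Z]$.
Since $\phi(u)-\phi(v)$ is within $\alpha$ of $u-v$, the triangle inequality in $\ell_2$ gives
\[
\big|\sqrt z-\sqrt{2m}\,\dhe(p,q)\big|\le\alpha\sqrt n.
\]
By Lemma~\ref{lem:vars}, with probability $0.9$ we have $|Z-z|\lesssim n^{1/8}(\sqrt z+\sqrt n)$. Considering $z\ge\sqrt n$ and $z<\sqrt n$ separately, we get
\[
|\sqrt{Z_+}-\sqrt z|\le\min\big\{|Z-z|/\sqrt z,\ \sqrt{|Z-z|}\big\}\lesssim n^{3/8}\lesssim\sqrt{n/L}.
\]
The total error is $\lesssim\sqrt{n/(mL)}=\Delta/\sqrt B$.
\end{proof}

Taking $\Delta=(\ve_2-\ve_1)/3$ gives the upper bound in Theorem~\ref{thm:gap}.
Taking $\Delta=\gamma\ve_0/3$ solves every problem of type E with $O(n/\log n)$ samples.
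For those problems $M\gtrsim n$, and $\Lambda(m)\lesssim\log n$ whenever $m\le n$. Hence $m^*\gtrsim n/\log n$, which completes Theorems~\ref{thm:id} and~\ref{thm:eq}.

\section{Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Every problem in Theorem~\ref{thm:main} requires $\Omega(m^*)$ samples.
\end{theorem}

\begin{theorem}\label{thm:lbgap}
Every problem in Theorem~\ref{thm:gap} requires $\Omega(n/((\ve_2-\ve_1)^2\log n))$ samples.
\end{theorem}

We prove Theorem~\ref{thm:lb} in Sections~\ref{sec:priors}--\ref{sec:choose}, and deduce Theorem~\ref{thm:lbgap} in Section~\ref{sec:lbgap}.
By Proposition~\ref{prop:rho}, $m^*\le\max\{m_0,M\}\lesssim n/\ve^2$, and $\Omega(1/\ve^2)$ samples are needed. So we may assume that $n$ exceeds a large constant.
We also allow ourselves $n+1$ symbols, since replacing $n$ by $n-1$ changes~\eqref{eq:rate1} and~\eqref{eq:rate2} by a constant factor.

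\subsection{A Pair of Priors}\label{sec:priors}

We perturb an expected count $\lambda$ in two ways. The close perturbation is rare but large, and the far one is common but small.

\begin{lemma}\label{lem:priors}
Let $D\ge2$ be an integer, $r>0$, $0<\delta\le\lambda$, and $s=\min\{\lambda,r\}$. Suppose that
\begin{equation}\label{eq:w}
10^5\delta\le w\le\tfrac18\max\big\{r/D^2,\ \sqrt{rs}/D\big\}.
\end{equation}
Then there are random variables $U_0,U_1$ with values in $[-s,r]$ such that:
\begin{enumerate}
\item[(a)] their first $D$ moments agree, $|\E[U_j]|\le\delta/100$, and $\E[U_j^2]\lesssim\delta^2$;
\item[(b)] $\Pr[U_0=0]\ge1/2$, and $|U_0|\ge w$ whenever $U_0\ne0$;
\item[(c)] $\Pr[U_1=-\delta]\ge0.88$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=[-s,r]\setminus(-w,w)$, and note that $w\in K$. Let $Q$ be a polynomial of degree at most $D$ with $\max_{[-s,r]}|Q|=1$.
The inequalities of Markov and Bernstein state that, on this interval,
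\[
|Q'(t)|\le\frac{2D^2}{r+s}\qquad\text{and}\qquad|Q'(t)|\le\frac D{\sqrt{(t+s)(r-t)}}.
\]
If the maximum in~\eqref{eq:w} is $r/D^2$, the first gives $|Q'|\le1/(4w)$.
Otherwise $\sqrt r<D\sqrt s$, so $w\le s/8$, and the second gives $|Q'|\le1/(4w)$ on $[-w,w]$.
In both cases $|Q(t)|\le|Q(w)|+1/2$ on $[-s,r]\setminus K$, and so $\max_K|Q|\ge1/2$.

By the Hahn-Banach and Riesz theorems, for each $a\in[-s,r]$ there is thus a signed measure $\kappa_a$ on $K$, with $|\kappa_a|(K)\le2$, such that $\int Q\,d\kappa_a=Q(a)$ for all $Q$ of degree at most $D$.
Let $[a]$ denote the unit mass at $a$. For $a\in\{-\delta,9\delta\}$, put
\[
\nu_a=[a]-\frac{a^2}{t^2}\,\kappa_a(dt).
\]
This measure annihilates $t^2,\dots,t^D$, and its first moment is within $2a^2/w$ of $a$.
Hence, for some $\theta\in[0.89,0.91]$, the measure
\[
\theta\nu_{-\delta}+(1-\theta)\nu_{9\delta}=\theta[-\delta]+(1-\theta)[9\delta]-\kappa
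\]
annihilates $t,\dots,t^D$. Here $\kappa$ is a signed measure on $K$ with $\int t^2\,d|\kappa|\le162\delta^2$, and so $|\kappa|(K)<0.01$. Let $\kappa_\pm$ be its positive and negative parts.

Give $U_0$ the law $0.99\kappa_+$, and give $U_1$ the law $0.99(\theta[-\delta]+(1-\theta)[9\delta]+\kappa_-)$, in each case with the remaining mass at $0$.
The common mean is at most $162\delta^2/w\le\delta/100$ in absolute value. The other claims are immediate.
\end{proof}

We also use the \emph{trivial pair}, in which $U_0=0$, and $U_1$ is $-\delta$ or $9\delta$ with probabilities $0.9$ and $0.1$.
It satisfies (a)--(c) with $D=1$, $r=9\delta$, and $w=\infty$.

\subsection{The Hard Instances}

Given $m$, set
\[
\lambda=\frac{3m}{4n},\quad\delta=2\ve\lambda\quad\text{if } d_2=\dtv;\qquad\qquad
\lambda=\delta=\frac{3\ve^2m}n\quad\text{if } d_2=\dhe.
\]
In both cases $\delta\le\lambda\le3m/(4n)$ and $n\delta^2/\lambda=3\ve^2m$.
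The \emph{plain} instance has $\beta=0$, and the \emph{padded} instance has $\beta=\min\{1,m/n\}/100$.

Under hypothesis $j\in\{0,1\}$, generate $(x_i,y_i)$ independently for $i\in[n]$ as follows.
With probability $\beta$, let $x_i=y_i$ be a standard exponential variable.
Otherwise let $(x_i,y_i)=(\lambda+U_j,\lambda)$, with a fresh copy of $U_j$.
Add a symbol with $x_0=y_0=m-(1-\beta)\lambda n-\beta n>0$.
Let $s_x=\sum_ix_i$ and $s_y=\sum_iy_i$, and put $p=x/s_x$ and $\tilde q=y/s_y$.
In the plain instance $q=\tilde q$, which is a fixed distribution. In the padded instance $q=0.9\tilde q+0.1p$.

\begin{lemma}\label{lem:instance}
If $m$ and $n$ exceed a large constant, each of the following holds with probability at least $0.98$.
Under hypothesis $1$, $d_2(p,q)\ge\ve$.
Under hypothesis $0$, $\dtv(p,q)\lesssim\ve^2\lambda/w$, and in addition:
\begin{itemize}
\item in the padded instance, $\dxs(p,q)\lesssim\ve^2\lambda/w$;
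\item in the plain instance with $w>\lambda$, $\dkl(p,q)\lesssim\ve^2(\lambda/w)\log(1+w/\lambda)$.
\end{itemize}
For the trivial pair, $p=q$ under hypothesis $0$.
\end{lemma}
\begin{proof}
The sum $s_y$ has mean $m$ and variance $O(m+m^2/n)$.
The difference $s_x-s_y$ has mean at most $n\delta/100$ in absolute value, and variance $O(n\delta^2)$.
So with probability $0.99$,
\begin{equation}\label{eq:sums}
|s_y-m|\le m/100\qquad\text{and}\qquad|s_x-s_y|\le n\delta/50.
\end{equation}

Under hypothesis $1$, the set $A=\{i:x_i=y_i-\delta\}$ has size at least $0.85n$ with probability $0.99$. If $d_2=\dtv$, then
\[
\dtv(p,q)\ge0.9\,(\tilde q(A)-p(A))\ge0.9\,\frac{|A|\delta-|s_x-s_y|}{s_y}\ge\ve.
\]
If $d_2=\dhe$, then $p(A)=0$, so $\dhe^2(p,q)\ge q(A)/2\ge0.45|A|\lambda/s_y\ge\ve^2$.

Under hypothesis $0$, we have $\dtv(p,q)\le\|x-y\|_1/s_y$ and
\[
\E\|x-y\|_1\le n\,\E[U_0^2]/w\lesssim m\ve^2\lambda/w.
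\]
In the padded instance $|p_i-q_i|\le10q_i$, so $\dxs\le20\,\dtv$.
In the plain instance with $w>\lambda$, we have $U_0\ge0$, and so $s_x\ge m$. Then
\[
\dkl(p,q)=\frac1{s_x}\sum_i\kl(x_i,y_i)+1-\frac m{s_x}-\log\frac{s_x}m\le\frac1m\sum_i\kl(x_i,y_i).
\]
For $t\ge w$ we have $\kl(\lambda+t,\lambda)\le t\log(1+t/\lambda)\le(t^2/w)\log(1+w/\lambda)$.
Take expectations and apply Markov's inequality.
\end{proof}

Let $T_D(t)=\sum_{l>D}t^{l-2}/l!$. Then $T_1(t)\le e^t$. Since $l!\ge(l/e)^l$, we also have $T_D(D/10)\lesssim e^{-D}$.

\begin{lemma}\label{lem:indist}
Let $m$ and $n$ exceed a large constant. Suppose that hypothesis $0$ gives a close pair with probability $0.98$, and that one of the following is below a small absolute constant:
\[
\text{\rm(A)}\ \ \frac{n\delta^4}{\lambda^2}\,T_D(r^2/\lambda),\qquad
\text{\rm(B)}\ \ n\delta^2\,T_D(3r),\qquad
\text{\rm(C)}\ \ \frac{n\delta^4}\beta\,e^{4\lambda}\,T_D(3r)^2.
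\]
Here {\rm(A)} and {\rm(B)} refer to the plain instance, and {\rm(C)} refers to the padded instance and equivalence testing.
Then more than $m/4$ samples are required.
\end{lemma}
\begin{proof}
Given $(x,y)$, draw independent counts $X_i\sim\Poi(x_i)$ and $Y_i\sim\Poi(y_i)$.
By~\eqref{eq:sums}, both totals exceed $m/2$ with probability $0.98$.
Given the totals, the counts in random order are independent samples from $p$ and $\tilde q$, from which we can simulate $m/4$ samples from each of $p$ and $q$.
A tester would therefore distinguish the two laws of the counts with advantage at least $1/3-0.08$.
We show that their total variation distance is at most $0.1$.

Let $\pi_\lambda$ be the $\Poi(\lambda)$ mass function, $f=\E[\pi_{\lambda+U_1}]-\E[\pi_{\lambda+U_0}]$, and $g_l=\E[U_1^l]-\E[U_0^l]$.
Then $g_l=0$ for $l\le D$, and $|g_l|\lesssim\delta^2r^{l-2}$ for $l>D$.

(A) The identity $\sum_j\pi_{\lambda+a}(j)\pi_{\lambda+a'}(j)/\pi_\lambda(j)=e^{aa'/\lambda}$ gives
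\[
\sum_j\frac{f(j)^2}{\pi_\lambda(j)}=\sum_l\frac{g_l^2}{\lambda^l\,l!}\lesssim\frac{\delta^4}{\lambda^2}\,T_D(r^2/\lambda).
\]
Since $\E[\pi_{\lambda+U_0}]\ge\pi_\lambda/2$, twice this sum bounds the $\chi^2$-divergence for one symbol.
The claim follows because $1+\dxs$ is multiplicative over independent symbols.

(B) We have $\sum_jf(j)z^j=e^{\lambda(z-1)}\sum_lg_l(z-1)^l/l!$. Comparing coefficients gives, for $z\ge0$,
\begin{equation}\label{eq:gf}
\sum_j|f(j)|z^j\le e^{\lambda(z-1)}\sum_l|g_l|\frac{(z+1)^l}{l!}.
\end{equation}
At $z=1$, this bounds the total variation distance for one symbol by $O(\delta^2T_D(3r))$. Now sum over the symbols.

(C) The two laws of $(X_i,Y_i)$ differ at $(j,j')$ by $(1-\beta)f(j)\pi_\lambda(j')$. Each gives this point mass at least
\[
\beta\int_0^\infty e^{-3t}\frac{t^{j+j'}}{j!\,j'!}\,dt\ge\beta\,3^{-j-j'-1}.
\]
By~\eqref{eq:gf} at $z=2$, the $\chi^2$-divergence for one symbol is at most
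\[
\frac3\beta\Big(\sum_j2^j|f(j)|\Big)^2\Big(\sum_{j'}2^{j'}\pi_\lambda(j')\Big)^2\lesssim\frac{\delta^4}\beta\,e^{4\lambda}\,T_D(3r)^2.
\]
We conclude as in (A).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}\label{sec:choose}

Define
\[
\Gamma=\begin{cases}
m^2\ve^4/n&\text{identity testing},\\
(m^2\ve^4/n)\min\{1,m/n\}&\text{equivalence testing, } d_2=\dtv,\\
m^4\ve^8/(n^2\min\{m,n\})&\text{equivalence testing, } d_2=\dhe.
\end{cases}
\]
We have $\Gamma=1$ at $m=m_0$, and $\log\Gamma$ has slope between $2$ and $4$ as a function of $\log m$.
So $\Gamma\le\max\{R^2,R^4\}$, where $R=m/m_0$. Direct substitution gives
\begin{equation}\label{eq:gamma}
\frac{n\delta^4}{\lambda^2}=\frac{9m^2\ve^4}n,\qquad\text{and, for equivalence testing,}\qquad\frac{n\delta^4}\beta\lesssim(1+\lambda^2)\Gamma.
\end{equation}
Let $c>0$ be a sufficiently small constant.

\paragraph{The bound $\Omega(m_0)$.}
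This is known, but it follows quickly from the above. Take $m=cm_0$ and the trivial pair, so that $\Gamma\le c^2$.
For identity testing, and for equivalence testing with $d_2=\dtv$ and $m>n$, we have $\Gamma=m^2\ve^4/n$ and $r^2/\lambda=243\ve^2m/n\lesssim1$. So (A) is $O(c^2)$.
In the other cases $\lambda\le3$, and (C) is $O(c^2)$. Lemma~\ref{lem:indist} gives the bound.

\paragraph{The bound $\Omega(m^*)$.}
We may now assume $m^*\ge m_0/c^2$, and so $m^*\Lambda(m^*)=M$. Take $m=c^2m^*$ and write $\Lambda=\Lambda(m)$.
By~\eqref{eq:scale}, $m\Lambda\le cM$, and hence
\begin{equation}\label{eq:lambda}
\lambda\Lambda\le3c\mu.
\end{equation}

Let $\rho'=\mu$ for identity testing with $d_1=\dkl$, and let $\rho'=\rho$ otherwise.
Put $w=B\lambda/\rho'$, where $B$ is a large constant fixed before $c$.
By Proposition~\ref{prop:rho}, $w\ge B\delta/4\ge10^5\delta$, and $w>\lambda$ unless $d_1=d_2=\dtv$.
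The bound on $d_1$ that Lemma~\ref{lem:instance} gives under hypothesis $0$ is $O(\tau(\log B)/B)$, which is at most $\tau$.
For KL identity testing, this uses $\log(1+B/\mu)\lesssim\log B\cdot\log(e+1/\rho)$.
Thus the plain instance is valid for identity testing and whenever $d_1=\dtv$, and the padded instance is valid for all equivalence problems.

We claim that the upper bound on $w$ in~\eqref{eq:w} holds as soon as
\begin{equation}\label{eq:fit}
\Big(\frac\lambda r+\frac{\lambda^2}{r^2}\Big)D^2\lesssim\lambda\Lambda.
\end{equation}
Indeed, by~\eqref{eq:lambda} and $\mu\le\rho'+\rho'^2$, the left side is then at most $\max\{\rho',\rho'^2\}/(8B)^2$ for small $c$.
If $r\ge\lambda$, this bound on $\lambda D^2/r$ gives $w\le r/(8D^2)$ when $\rho'\le1$, and $w\le\sqrt{r\lambda}/(8D)$ when $\rho'>1$.
If $r<\lambda$, the left side exceeds $1$, so $\rho'>1$, and the bound on $\lambda^2D^2/r^2$ gives $w\le r/(8D)$.

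It remains to choose $D$ and $r$ so that~\eqref{eq:fit} holds and Lemma~\ref{lem:indist} applies. Let $C$ be a large constant, also fixed before $c$. There are three cases.
\begin{enumerate}
\item Suppose that $\lambda\ge k$, or that the problem is identity testing with $d_2=\dtv$ and $\Lambda=k+\sqrt{k^3n/m}$.
If $\lambda\ge k$, then $m>n$, and~\eqref{eq:lambda} forces $\mu>20$, so $d_1=d_2=\dtv$ by Proposition~\ref{prop:rho}.
In either situation the plain instance is valid, $\Gamma=m^2\ve^4/n$, and $\sqrt{k^3/\lambda}\lesssim\Lambda$.
Take $D=\lceil Ck\rceil$ and $r=\sqrt{\lambda D/10}$.
The left side of~\eqref{eq:fit} is $O(\sqrt{\lambda k^3}+\lambda k)=O(\lambda\Lambda)$.
By~\eqref{eq:gamma}, (A) is $O(e^{4k-D})$.

\item In every other identity problem, $\lambda<k$. Take $D=\lceil C\Lambda\rceil$ and $r=D/30$.
The left side of~\eqref{eq:fit} is $30\lambda D+900\lambda^2=O(\lambda\Lambda)$.
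If $d_2=\dhe$, then $n\delta^2\lesssim R^2$ and $\Lambda=k$.
If $d_2=\dtv$, then $n\delta^2\lesssim R^2/\ve^2$ and $\Lambda=k+\log(1/\ve)$.
So (B) is $O(e^{2\Lambda-D})$.

\item In every other equivalence problem, $\lambda<k=\Lambda$. Take $D$ and $r$ as in the second case, so that~\eqref{eq:fit} holds, and use the padded instance.
By~\eqref{eq:gamma}, (C) is $O(k^2e^{8k-2D})$.
\end{enumerate}
In each case the final quantity is as small as we like for large $C$. So more than $m/4=\Omega(m^*)$ samples are required.\qed

\subsection{Proof of Theorem~\ref{thm:lbgap}}\label{sec:lbgap}

It suffices to treat identity testing. Let $\Delta=\ve_2-\ve_1$.
By Theorem~\ref{thm:lb} and Appendix~\ref{app:rate}, testing $d\le\ve/2$ against $d\ge\ve$ needs $\Omega(n/(\ve^2\log n))$ samples in either metric.
This settles the case $\Delta\ge\ve_2/32$, so assume $\Delta<\ve_2/32$.

For $n\le3$ we need only $\Omega(1/\Delta^2)$.
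For $\dtv$, take $q=(\frac14,\frac34)$ and $p=(\frac14+t,\frac34-t)$.
For $\dhe$, take $q=(1,0)$ and $p=(\cos^2t,\sin^2t)$, so that $\dhe(p,q)=\sqrt2\sin(t/2)$.
In each family, the two choices of $p$ at distances $\ve_1$ and $\ve_2$ from $q$ are $O(\Delta)$ apart in Hellinger distance, which gives the bound.

For $n\ge4$, we embed an instance $(p,q)$ on $n-2$ symbols as
\[
P=\big(a_1p,\ (1-a_1)p^\circ\big),\qquad Q=\big(a_2q,\ (1-a_2)q^\circ\big),
\]
where $p^\circ,q^\circ$ are known distributions on two new symbols.

For total variation, take $a_1=a_2=1/2$ and $\dtv(p^\circ,q^\circ)=2(\ve_1-\Delta)$.
Then $\dtv(P,Q)=\frac12\dtv(p,q)+\ve_1-\Delta$.
A tester for $(P,Q)$ thus distinguishes $\dtv(p,q)\le2\Delta$ from $\dtv(p,q)\ge4\Delta$, which gives the bound.

For Hellinger distance, take $a_1=(16\Delta)^2$ and $a_2=\ve_1^2$, so that $a_1\le a_2\le1/4$. With $z=1-\dhe^2(p^\circ,q^\circ)$,
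\[
\dhe^2(P,Q)=1-16\Delta\ve_1\big(1-\dhe^2(p,q)\big)-z\sqrt{(1-a_1)(1-a_2)}.
\]
When $\dhe(p,q)=1/4$, this is at most $\ve_1^2$ at $z=1$ and at least $3/4$ at $z=0$. Choose $z$ to make it equal to $\ve_1^2$.
Then $\dhe(p,q)\le1/4$ implies $\dhe(P,Q)\le\ve_1$, while $\dhe(p,q)\ge1/2$ implies $\dhe^2(P,Q)\ge\ve_1^2+3\Delta\ve_1\ge\ve_2^2$.
With probability $0.99$, simulating $m$ samples from $P$ uses at most $100a_1m$ samples from $p$, and a constant number of repetitions restores the success probability.
Hence $a_1m\gtrsim n/\log n$.\qed

\appendix
\section{Proof of Proposition~\ref{prop:rate} and the Table Entries}\label{app:rate}

\paragraph{Solving for $m^*$.}
Let $A,a\ge0$ and $j\in\{1,3\}$, and put $t=\ell(A)+a$.
We claim that the least $m\ge m_0$ with $m(k+a)^j\ge A$ is $\Theta(m_0+A/t^j)$.
This $m$ is at most $\max\{m_0,A\}$, so $k+a\le2t$ and $m\ge A/(2t)^j$.
Conversely, take $m=C(m_0+A/t^j)$ with $C$ large. Then $m/m_0\ge C(1+A/m_0)/t^j$, so
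\[
k+a\ge t-j\log t+\log C\ge t/2,
\]
and $m(k+a)^j\ge A$. This proves the claim, and the case $a=0$, $j=1$ gives~\eqref{eq:rate1}.

For identity testing with $d_2=\dtv$, the quantity $m\Lambda(m)$ is within a factor of $2$ of
\[
\min\Big\{m\big(k+\log(1/\ve)\big),\ \max\big\{mk,\sqrt{nmk^3}\big\}\Big\}.
\]
By~\eqref{eq:scale}, this factor changes $m^*$ by only a constant.
The display is at least $M$ exactly when $m(k+\log(1/\ve))\ge M$ and at least one of $mk\ge M$ and $mk^3\ge M^2/n$ holds.
Applying the claim to these three conditions gives~\eqref{eq:rate2}.

\paragraph{The entries $n/(\ve^2\log n)$.}
Suppose that $d_2=\dhe$ and $\rho\asymp1$, or that $d_1=d_2=\dtv$ and $\tau\asymp\ve$.
Then $M\asymp n/\ve^2$ and $\sqrt n/\ve^2\le m_0\le n^{3/4}/\ve^2$. So $\ell(M)\asymp\log n$, and~\eqref{eq:rate1} is $\Theta(M/\log n)$.
In~\eqref{eq:rate2}, every term is $O(M/\log n)$. The second term attains this order if $\ve\ge1/n$.
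The third attains it if $\ve<1/n$, because then
\[
\frac{M^2/n}{\ell(M^2/n)^3}\gtrsim\frac n{\ve^4\log^3(1/\ve)}\gtrsim M.
\]

\paragraph{The top-left entries.}
Here $M\asymp n$ and $\ell(M)\asymp\ell(M^2/n)\asymp\log(e+n\ve^4)$.
For equivalence testing, note that $n^{2/3}/\ve^{4/3}=n/(n\ve^4)^{1/3}$. This is $O(n/\log(e+n\ve^4))$ if $n\ve^4\ge1$, and at most $\sqrt n/\ve^2$ otherwise.
For identity testing, $\ell(M)+\log(1/\ve)\asymp\log n$ if $\ve\ge1/n$, and $\sqrt n/\ve^2$ dominates every other term if $\ve<1/n$.

\end{document}
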